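\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ds}{\partial\!\!\!/}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\cD}{{\cal D}}
\begin{document}

\begin{center}
{\bf\large Dynamics of a Superconformally Invariant non--BPS $p=3$ Brane}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

In this paper a local action is constructed for a non--BPS $p=3$ brane in $N=1$, $5D$ superspace which is invariant under the full superconformal algebra $F(4)$. It contains no dilaton, it is given in closed form to all orders in the Goldstinos, and its field equations are solved by every solution of the usual non--BPS brane action. The construction uses the coset method and extends to all superconformal algebras in three to six dimensions. For $p\ge1$, an invariant $p$--brane action with kinetic terms exists precisely when $p$ is odd.

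\begin{flushleft}
{\Large 1. INTRODUCTION}
\end{flushleft}

A brane which preserves none of the bulk supersymmetry carries a Goldstino for each bulk supercharge, besides the scalars which give its position [1]. The lowest order action of these fields is the supersymmetric volume
\[
I_0=-T\int d^{p+1}\xi\,\sqrt{-g},\qquad g_{\mu\nu}=\Pi_\mu\cdot\Pi_\nu, \tag{1}
\]
where $\Pi$ is the invariant one-form of flat superspace. Coset derivations for $p=2$ and $p=3$ were given in [2]. The superconformal transformations of the target can be realized on the same fields, but the tension $T$ breaks them explicitly [3].

A scale symmetric version was proposed by Liu [4], who considered a $p=3$ brane breaking the $N=1$, $5D$ super--Weyl group to $W(1,3)$. The action found there is $-T\int\sqrt{|\rho|}\,(\frac14\rho^{\mu\nu}g_{\mu\nu})^2$. Like its bosonic predecessors [5], it is unchanged by rescalings of the auxiliary metric $\rho_{\mu\nu}$. However, eliminating $\rho_{\mu\nu}$ returns Eq.(1), which is multiplied by $e^{4\lambda}$ under the target dilatation $X\to e^\lambda X$, $\theta\to e^{\lambda/2}\theta$. The super--Weyl group is therefore not a symmetry of that action.

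Target scale symmetry has been obtained in other ways. The tension can be made an integration constant by adding a gauge field [6], and rigid strings have supersymmetric extensions [7]. Superconformal brane actions are known when there is a dilaton, such as the radial position in anti--de Sitter (AdS) space [8]. Without extra fields, the closest results are bosonic. Graham and Witten [9] extracted a conformal invariant of even dimensional submanifolds from the logarithmic divergence of the area of a minimal extension into AdS. Graham and Reichert [10] computed it in four dimensions and showed that minimal submanifolds are critical for it (see also [11]).

Our purpose is to construct, from the fields of Eq.(1) alone, an action with the super--Weyl symmetry sought in [4], and in fact with the whole superconformal symmetry. Let $\g$ be one of the algebras $osp(N|4)$, $su(2,2|N)$, $F(4)$, $osp(8^*|2N)$, in target dimension $\cD=3,4,5,6$ respectively, with $su(2,2|4)$ taken modulo its center. We use the following standard facts [12]. The even part of $\g$ is the sum of $so(2,\cD)$ and the R--symmetry algebra. The dilatation $D$ defines a grading
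\[
\g=\g_1\oplus\g_{1/2}\oplus\g_0\oplus\g_{-1/2}\oplus\g_{-1},\qquad [D,x]=jx\quad(x\in\g_j). \tag{2}
\]
These five spaces contain, in order, the translations $P_v=v^MP_M$, the supercharges, the Lorentz, dilatation and R generators, the conformal supercharges, and the conformal boosts $K_v$. Finally, $\g$ has a nondegenerate invariant bilinear form $(\ ,\ )$.

Odd generators are always multiplied by Grassmann coefficients, so that all brackets are commutators and the form is symmetric. With a mostly plus Minkowski metric, we normalize
\[
(D,D)=1,\qquad (P_u,K_v)=2u\cdot v,\qquad\hbox{so that}\quad [P_v,K_v]=2v^2D. \tag{3}
\]
On the odd part of $\g$ define $\gamma_v\alpha=[P_v+K_v,\alpha]$. This map exchanges $\g_{1/2}$ and $\g_{-1/2}$. The Jacobi identity and the invariance of the form give
\[
\gamma_v^2=v^2,\qquad (\gamma_v\alpha,\beta)=-(\alpha,\gamma_v\beta). \tag{4}
\]
We write $(\alpha,\gamma\beta)$ for the vector whose product with $v$ is $(\alpha,\gamma_v\beta)$. No Fierz identity will be needed.

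Flat superspace has coordinates $X^M$ and $\theta\in\g_{1/2}$. With $\Omega_0=e^{P_X+\theta}$,\footnote{We always use this left invariant form. In the notation of [4], its transverse component contains $\theta\,d\lambda-d\theta\,\lambda$ in place of the exact form $d(\theta\lambda)$ printed in Eq.(11) there. The Maurer--Cartan equation requires this.}
\[
\Omega_0^{-1}d\Omega_0=P_\Pi+d\theta,\qquad \Pi=dX+\tfrac14(\theta,\gamma\,d\theta). \tag{5}
\]
For a variation $\delta$, let $\Pi(\delta)$ be the form $\Pi$ with $d$ replaced by $\delta$, and likewise for other forms. The superconformal transformation with parameter $\epsilon\in\g$ is
\[
P_{\Pi(\delta)}=(\Omega_0^{-1}\epsilon\,\Omega_0)_1,\qquad \delta\theta=(\Omega_0^{-1}\epsilon\,\Omega_0)_{1/2}. \tag{6}
\]
A brane is a map $X(\xi),\theta(\xi)$ for which $g_{\mu\nu}$ is Lorentzian. The static gauge is $X=(\xi^a,\phi^i)$, and invariance of an action is understood up to total derivatives.

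We shall show that whenever $p+1=2k\le\cD$, $k\ge1$, there is a local, reparametrization invariant action $I[X,\theta]$ with three properties.
\begin{description}
\item[(A)] It is invariant under all the transformations (6).
\item[(B)] Its quadratic part about the flat brane is
\[
I^{(2)}=\frac1{4^k(k!)^2}\int d^{2k}\xi\,\Big[-\tfrac12\phi^i\Box^{k+1}\phi^i+\tfrac14(\theta,\ds\,\Box^k\theta)\Big]. \tag{7}
\]
\item[(C)] Every solution of the field equations of $I_0$ solves those of $I$.
\end{description}
The case of [4] is $\g=F(4)$, $k=2$, for which the result is Eq.(30). The flat brane then breaks all sixteen supercharges and preserves $so(2,4)\oplus su(2)_R$, which contains the algebra of $W(1,3)$. In the last section we show that the high order of Eq.(7) is unavoidable, determine all possible kinetic terms of the $F(4)$ brane, and exclude even $p$.

\begin{flushleft}
{\Large 2. SUPERCONFORMAL BRANE DYNAMICS}
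\end{flushleft}

We carry the idea of [9] over to superspace. The brane is extended formally into AdS superspace, and the residue of its volume form at the boundary is taken as the Lagrangian. No field equation is imposed on the extension at first, so that the symmetry is manifest off shell.

Let $\h$ be the subalgebra spanned by the Lorentz generators, the R generators and the $P_v-K_v$. Its orthogonal complement $\m$ in the even part of $\g$ is spanned by $D$ and the $P_v+K_v$. We use a coset representative of the type introduced in [13],
\[
\Omega=\Omega_0\,e^{\eta}\,z^{D},\qquad \eta\in\g_{-1/2},\qquad r=z^2. \tag{8}
\]
Its Cartan one-form is obtained by sorting $e^{-\eta}(P_\Pi+d\theta)e^\eta+d\eta-\frac12[\eta,d\eta]$ according to the grading:
\[
\omega=\Omega^{-1}d\Omega=z^{-1}P_\Pi+z^{-1/2}\tau+\omega_0+z^{1/2}\sigma+zK_\kappa, \tag{9}
\]
where
\begin{align*}
\tau&=d\theta+\gamma_\Pi\eta, &
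\sigma&=d\eta+\tfrac12[\eta,[\eta,d\theta]]-\tfrac16[\eta,B_\Pi],\\
\kappa&=\tfrac14(\eta,\gamma\,d\eta)+q(d\theta,\Pi), &
\omega_D&\equiv(D,\omega_0)=\frac{dr}{2r}+\tfrac12(\eta,d\theta). \tag{10}
\end{align*}
Here we have defined, for $\alpha\in\g_{1/2}$ and vectors $u,v$,
\[
B_v=[\eta,[\eta,P_v]],\qquad
q(\alpha,u)\cdot v=-\tfrac1{12}([\eta,\alpha],B_v)+\tfrac1{48}(B_u,B_v). \tag{11}
\]
The expression for $\kappa$ follows on pairing $-\frac12[\eta,d\eta]-\frac16\,{\rm ad}_\eta^3\,d\theta+\frac1{24}\,{\rm ad}_\eta^4P_\Pi$ with $\frac12P_v$. The term $\frac12B_\Pi$ of $\omega_0$ does not contribute to $\omega_D$, since $(D,B_\Pi)=-\frac12([\eta,\eta],P_\Pi)=0$.

A generator $\epsilon$ acts by $\delta\Omega=\epsilon\,\Omega-\Omega\,l$, with a compensating $l\in\h$. Hence $\delta\omega=-dl-[\omega,l]$, and the metric
\[
G=(\omega_\m,\omega_\m)=\frac{V\cdot V}{r}+\omega_D^2,\qquad V=\Pi+r\kappa, \tag{12}
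\]
is invariant. So is the symmetric tensor $(\tau,\sigma)$ formed from the odd part of $\omega$.

To find the variations of the coordinates, put $\tilde\epsilon=e^{-\eta}\Omega_0^{-1}\epsilon\,\Omega_0e^\eta$, which is polynomial in $X,\theta,\eta$, and identify $\g_{\pm1}$ with vectors. The condition $\omega(\delta)=\Omega^{-1}\epsilon\,\Omega$ modulo $\h$ reads
\[
V(\delta)=\tilde\epsilon_1+r\tilde\epsilon_{-1},\quad
\tau(\delta)=\tilde\epsilon_{1/2},\quad
\sigma(\delta)=\tilde\epsilon_{-1/2},\quad
\omega_D(\delta)=(D,\tilde\epsilon). \tag{13}
\]
This is a linear system for $\Pi(\delta)$, $\delta\theta$, $\delta\eta$ and $\delta r/r$. Its coefficients are polynomial in $r$, and it is triangular and invertible at $r=0$. The solution is therefore a power series in $r$. At $r=0$ the terms containing $\eta$ cancel from the first two equations, which become Eq.(6). This decoupling of $\eta$ at the boundary is known for $AdS_5\times S^5$ [13].

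Now add $r$ to the world volume coordinates, and let the fields be formal series
\[
X=\sum_{j\ge0}r^jX_j(\xi),\qquad \theta=\sum_{j\ge0}r^j\theta_j(\xi),\qquad \eta=\sum_{j\ge0}r^j\eta_j(\xi). \tag{14}
\]
The brane itself is $(X_0,\theta_0)$, and all other coefficients will be auxiliary. To compute the induced volume, subtract from each $\partial_\mu$ the multiple of $\partial_r$ which makes $\omega_D$ vanish on it. This leaves the determinant unchanged and replaces $V_\mu$ by
\[
\tilde V_\mu=V_\mu-\frac{r\,(\eta,\partial_\mu\theta)}{\Lambda}\,V_r,\qquad \Lambda=1+r(\eta,\partial_r\theta). \tag{15}
\]
Let $h_{\mu\nu}=\tilde V_\mu\cdot\tilde V_\nu$, and let $V_r^\perp$ be the part of $V_r$ orthogonal to the $\tilde V_\mu$. Then
\[
\sqrt{-G}=\tfrac12r^{-k-1}\ell,\qquad
\ell=\sqrt{-h}\,\sqrt{\Lambda^2+4r(V_r^\perp)^2}=\sum_{j\ge0}r^j\ell_j. \tag{16}
\]
We define the extended action as twice the residue,
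\[
\hat I=\int d^{2k}\xi\;\ell_k. \tag{17}
\]

Its invariance is immediate. The transformation (13) preserves $G$, and has $\delta r=rf$ with $f$ a power series. The identification of $r$ with a world volume coordinate is restored by a reparametrization, which gives
\[
\delta\sqrt{-G}=-\partial_r\big(rf\sqrt{-G}\big). \tag{18}
\]
The derivative of a Laurent series has no residue, so $\ell_k$ is invariant. The compensating reparametrization vanishes at $r=0$. Thus $(X_0,\theta_0)$ transform by Eq.(6), independently of the auxiliary fields. In addition, $\ell_k$ changes by a total derivative under the gauge transformations $\delta\xi^\mu=v^\mu(\xi,r)$.

We next show that the auxiliary fields can be eliminated algebraically. Replace $X_j,\theta_j$ for $j\ge1$ by variables which are inert under supertranslations:
\[
e^{P_X+\theta}=e^{P_{X_0}+\theta_0}e^{P_Y+\vartheta},\qquad Y=\sum_{j\ge1}r^jY_j,\qquad \vartheta=\sum_{j\ge1}r^j\vartheta_j. \tag{19}
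\]
If $\Pi_0$ denotes the form (5) of the brane, then $\theta=\theta_0+\vartheta$ and
\[
\Pi=\Pi_0+dY+\tfrac12(\vartheta,\gamma\,d\theta_0)+\tfrac14(\vartheta,\gamma\,d\vartheta). \tag{20}
\]
Assign weight $1$ to $\partial_\mu$, weight $-2$ to $r$, and
\[
[\Pi_{0\mu}]=0,\quad [\partial_\mu\theta_0]=\tfrac12,\quad [\eta_j]=2j+\tfrac12,\quad [Y_j]=2j-1,\quad [\vartheta_j]=2j-\tfrac12. \tag{21}
\]
By Eqs.(10), (15) and (20), $\ell$ has weight zero. Hence $\ell_k$ is a polynomial of weight $2k$ in quantities of positive weight, with coefficients depending on $\Pi_{0\mu}$. The only auxiliary fields it can contain are $Y_1,\dots,Y_k$, $\vartheta_1,\dots,\vartheta_k$ and $\eta_0,\dots,\eta_{k-1}$. Their weights are positive and all different.

The field equation of an auxiliary field of weight $2k-w$ has weight $w$. It contains no auxiliary field of higher weight. The field of weight $w$ can occur in it only linearly, undifferentiated, and with a coefficient of weight zero. Such terms come from the part of $\ell_k$ which is bilinear in auxiliary fields and free of $\xi$ derivatives and of $\partial_\mu\theta_0$. By Eq.(16) this part is
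\[
\sqrt{-g}\,\sum_{j=1}^k\Big[\,j\,(\eta_{k-j},\vartheta_j)+2j(k+1-j)\,Y_j^\perp\cdot Y_{k+1-j}^\perp\Big], \tag{22}
\]
where $\perp$ now means normal to the $\Pi_{0\mu}$. The form (22) is nondegenerate in $\eta_j$, $\vartheta_j$ and $Y_j^\perp$. We take the $Y_j$ to be normal. The equations of $\eta_j$, $\vartheta_j$ and $Y_j^\perp$ can then be solved one after another, in order of increasing weight. The solution is unique and local in $X_0,\theta_0$.

The equations of the tangential parts of the $Y_j$ hold as well. The gauge transformation with $v^\mu=r^jv_j^\mu(\xi)$, $j\ge1$, fixes the brane and shifts $Y_j$ by the arbitrary tangent vector $v_j^\mu\Pi_{0\mu}$. Otherwise it changes only fermionic auxiliary fields and the $Y_i$ with $i>j$. Gauge invariance thus gives the tangential equations by descending induction, starting from $j=k$.

Define $I[X_0,\theta_0]$ as the value of $\hat I$ on this solution. Since $\hat I$ is stationary in all auxiliary fields, the variation of $I$ under Eq.(6) equals the variation of $\hat I$ under the full transformation, and this vanishes. Property (A) is proved.

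For (C), let $(X_0,\theta_0)$ solve the equations of $I_0$, and set all auxiliary fields to zero. On this configuration $\eta$, $\partial_r\theta$ and $V_r$ vanish. The quantities $\kappa$, $\Lambda-1$, $\tilde V_\mu-V_\mu$ and $(V_r^\perp)^2$ are all at least quadratic in them. The first variation of $\ell$ is therefore that of $\sqrt{-\det\Pi_\mu\cdot\Pi_\nu}$, which is a total $\xi$ derivative at every order in $r$ by assumption. So $\hat I$ is stationary in all its fields. By uniqueness, zero is the solution for the auxiliary fields, and hence $I$ is stationary.

For (B), use the gauge freedom to set $X=(\xi^a,\phi^i)$ for all $r$. With a prime for $\partial_r$, the quadratic part of Eq.(16) is
\[
\ell^{(2)}=\tfrac12(\partial\phi)^2+2r\phi'^2+\tfrac14(\theta,\ds\theta)+r(\eta,\theta')+\tfrac14r(\eta,\ds\eta). \tag{23}
\]
The auxiliary equations, for $0\le j\le k-1$, are
\[
4(j+1)(k-j)\phi_{j+1}=\Box\phi_j,\qquad 2(k-j)\eta_j=-\ds\theta_j,\qquad 2(j+1)\theta_{j+1}=-\ds\eta_j. \tag{24}
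\]
Since $\ds^{\,2}=\Box$, they give
\[
\phi_j=c_j\Box^j\phi_0,\qquad \theta_j=c_j\Box^j\theta_0,\qquad c_j=\frac{(k-j)!}{4^j\,j!\,k!}. \tag{25}
\]
The variational derivatives with respect to $\phi_0$ and $\theta_0$ are $-\Box\phi_k$ and $\frac12\ds\theta_k$. This is Eq.(7).

We now carry out the elimination for the $p=3$ brane in five dimensions. Let $\partial_a=e_a{}^\mu\partial_\mu$ be an orthonormal frame of $g_{\mu\nu}$ and $n$ the unit normal. Put
\[
t_a=e_a{}^\mu\Pi_{0\mu},\qquad \chi_a=\partial_a\theta_0,\qquad H=n\cdot\partial_at^a,\qquad \gamma_a=\gamma_{t_a},\qquad \ds=\gamma^a\partial_a.
\]
Write $Y_1=yn$, $Y_2=y_2n$ and $\vartheta_1=\zeta$, and from here to Eq.(32) write $\eta$ for $\eta_0$. The fields $y_2$, $\vartheta_2$ and $\eta_1$ have weight greater than $2$, so they are Lagrange multipliers in $\ell_2$. The first two enter $\ell_2/\sqrt{-g}$ as
\[
y_2(8y-H)+(\vartheta_2,\tfrac12\gamma^a\chi_a+2\eta).
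\]
They impose the inverse Higgs type relations [14]
\[
y=\tfrac18H,\qquad \eta=-\tfrac14\gamma^a\chi_a. \tag{26}
\]

The field $\zeta$ is most easily found from a covariant variation. Take $\omega(\delta)=z^{1/2}r\beta$ modulo $\h$, with $\beta(\xi)\in\g_{-1/2}$ arbitrary. By the system (13) with $\tilde\epsilon=r\beta$, this variation fixes $X_0,\theta_0$, so it must leave $\hat I$ stationary. Up to an $\h$ rotation, $\delta\omega_\m=[\omega_{\rm odd},z^{1/2}r\beta]_\m$. Invariance of the bilinear form then gives
\[
\delta\ln\sqrt{-G}=\tfrac12r\,G^{AB}\big(\gamma_{V_A}\sigma_B+\omega_{DA}\tau_B,\ \beta\big), \tag{27}
\]
where $A,B$ run over all five directions of the extended world volume. In the basis used for Eq.(15), with $Y_1$ normal,
\[
G^{\mu\nu}=rg^{\mu\nu}+O(r^2),\qquad G^{rr}=4r^2+O(r^3),\qquad G^{\mu r}=O(r^3).
\]
Thus Eq.(27) begins with $\frac12r^2(\gamma^a\sigma_a+2\tau_r,\beta)$, and $\tau_r=\zeta+y\gamma_n\eta$ at $r=0$. Consequently
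\[
\zeta=-y\gamma_n\eta-\tfrac12\gamma^a\Big(\partial_a\eta+\tfrac12[\eta,[\eta,\chi_a]]-\tfrac16[\eta,B_{t_a}]\Big). \tag{28}
\]

With Eqs.(26) and (28) imposed, the multipliers may be dropped. Eqs.(15) and (20) then give
\[
\tilde V_a=t_a+rU_a+r^2W_a+\dots,\qquad V_r=yn+rw,\qquad \Lambda=1+rs,
\]
with
\begin{align*}
s&=(\eta,\zeta),\qquad w=q(\zeta,yn),\qquad A_a=\partial_a(yn)+\tfrac12(\zeta,\gamma\chi_a),\\
U_a&=A_a+\tfrac14(\eta,\gamma\,\partial_a\eta)+q(\chi_a,t_a)-(\eta,\chi_a)\,yn, \tag{29}\\
W&\equiv t^a\cdot W_a=\tfrac14(\zeta,\ds\zeta)+t^a\cdot\big[q(\partial_a\zeta,A_a)-(\eta,\chi_a)w\big].
\end{align*}
Put $U_{ab}=U_a\cdot t_b$ and $u=U_a{}^a$. The unit normal to the $\tilde V_a$ is $n-r(n\cdot U_a)t^a+O(r^2)$, so the component of $V_r$ along it is $y+r\,n\cdot w+O(r^2)$. The two factors of $\ell$ are therefore
\begin{align*}
\sqrt{h/g}&=1+ru+r^2\big[W+\tfrac12(n\cdot U_a)(n\cdot U^a)-\tfrac12U_{ab}U^{ba}+\tfrac12u^2\big]+\dots,\\
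\sqrt{\Lambda^2+4r(V_r^\perp)^2}&=1+r(s+2y^2)+r^2\big[4y\,n\cdot w-2y^2(s+y^2)\big]+\dots.
\end{align*}
Multiplying them, we obtain the $F(4)$ invariant action of the non--BPS $p=3$ brane:
\begin{align*}
I=\int d^4\xi\,\sqrt{-g}\,\Big[&W+\tfrac12(n\cdot U_a)(n\cdot U^a)-\tfrac12U_{ab}U^{ba}+\tfrac12u^2\\
&+u(s+2y^2)+4y\,n\cdot w-2y^2(s+y^2)\Big]. \tag{30}
\end{align*}
Every quantity in it is expressed through $X_0,\theta_0$ by Eqs.(11), (26), (28) and (29). Its overall coefficient is a dimensionless coupling.

As a check, set the fermions to zero. Then $U_{ab}=-yL_{ab}$, where $L_{ab}$ is the second fundamental form, while $n\cdot U_a=\partial_ay$ and $u=-8y^2$. Eq.(30) reduces to
\[
I_B=\frac1{128}\int d^4\xi\,\sqrt{-g}\,\Big[\partial_aH\,\partial^aH-H^2L_{ab}L^{ab}+\tfrac7{16}H^4\Big]. \tag{31}
\]
This is the Lorentzian form of the energy in Eq.(1.1) of [10], including its normalization.

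The case $k=1$ is shorter. Let $\vec H$ be the normal part of $\partial_at^a$. The fields $Y_1$ and $\vartheta_1$ enter $\ell_1/\sqrt{-g}$ as $2Y_1^2-Y_1\cdot\vec H+(\vartheta_1,\frac12\gamma^a\chi_a+\eta)$. Eliminating them gives
\[
I=\int d^2\xi\,\sqrt{-g}\,\Big[-\tfrac18\vec H^2+\tfrac14(\eta,\ds\eta)+t^a\cdot q(\chi_a,t_a)\Big],\qquad \eta=-\tfrac12\gamma^a\chi_a. \tag{32}
\]
This is a superconformal extension of the Willmore, or rigid string, action in each of the dimensions $3,4,5,6$.

\begin{flushleft}
{\Large 3. DISCUSSION AND SUMMARY}
\end{flushleft}

We have obtained a non--BPS $p=3$ brane action which is invariant under $F(4)$, and in particular under the super--Weyl group. Its solutions include all those of the action of [4] and all their superconformal images. The de Sitter hyperboloid $X\cdot X={\rm const}>0$ is one such image, and it does not solve Eq.(1). Since dilatations are unbroken on the flat brane, there is no dilaton, and the runaway potential discussed in [4,15] does not arise.

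It remains to see how much freedom the symmetry leaves. Let $p\ge1$, and consider any $\g$ invariant, reparametrization invariant action whose Lagrangian depends smoothly, near the flat brane, on $X,\theta$ and finitely many derivatives. Expand it in static gauge. The subalgebra $so(2,p+1)$ and the R--symmetry preserve the flat brane. Translations allow only a constant times $\phi$ as a linear term, and dilatations exclude it. The quadratic part is then invariant under the linearized transformations, so its kernels are polynomials in the world volume momentum.

Since $\phi$ and $\theta$ have length dimensions $1$ and $\frac12$, these kernels are homogeneous of degrees $p+3$ and $p+2$. This step uses only $W(1,p)$. Thus any super--Weyl invariant $p=3$ brane with these fields has kinetic terms of sixth and fifth order, if it has any.

Lorentz invariance makes the scalar kernel a function of $\Box$. A product of two spinors contains only antisymmetric tensors, while powers of the momentum contain only symmetric ones. The fermion kernel is therefore a power of $\Box$ times a matrix of degree zero or one in the momentum.

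Suppose that $p$ is even. The scalar kernel has odd degree and must vanish. The fermion kernel is $M\Box^m$, with $m=(p+2)/2$ and $M$ a constant Lorentz invariant matrix. Under a world volume conformal boost with parameter $b^a$, $\theta$ transforms as a scalar of conformal weight $-\frac12$, plus a spin term proportional to $b_a\xi_c\gamma^{ac}\theta$. The operator $\Box^m$ is conformally covariant on scalars of weight $\frac12(p+1)-m$ [16], which here is exactly $-\frac12$. The spin term leaves the remainder
\[
M\,[\Box^m,\ b_a\xi_c\gamma^{ac}]=2m\,M\,b_a\gamma^{ac}\partial_c\,\Box^{m-1}.
\]
Since $\gamma^{ac}$ is invertible for $a\ne c$, invariance forces $M=0$. So for even $p$ there is no quadratic term at all. Together with (A) and (B), this shows that a superconformal action with kinetic terms exists if and only if $p$ is odd.

For $F(4)$ and $p=3$, the field $\theta$ consists of an $SU(2)_R$ doublet of Weyl spinors and its conjugate. The only possible quadratic terms are then $\phi\Box^3\phi$ and $(\theta,\ds\Box^2\theta)$. Their coefficients are independent, as we now show by exhibiting a second invariant for every $k$. Let
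\[
\hat J=\int d^{2k}\xi\;\big[\ell\,G^{AB}(\tau_A,\sigma_B)\big]_{r^k}, \tag{33}
\]
where the subscript selects the coefficient of $r^k$. The factor multiplying $\ell$ is an invariant scalar and a power series of weight zero. Hence Eq.(18) and the weight argument apply to $\hat I+\varepsilon\hat J$, and the auxiliary fields can still be eliminated to first order in $\varepsilon$. The first order term of the resulting invariant action is the value $J$ of $\hat J$ on the solution already found. Its quadratic part is
\[
J^{(2)}=\int d^{2k}\xi\,\Big[\sum_{i+j=k-1}(\partial_a\theta_i+\gamma_a\eta_i,\ \partial^a\eta_j)+4\sum_{i+j=k}ij\,(\theta_i,\eta_j)\Big]. \tag{34}
\]
Insert Eqs.(24) and (25), and use $c_jc_{k-j}=c_k$ and $c_j=4(j+1)(k-j)c_{j+1}$. The three terms give $k(k+1)$, $-k$ and $-k(k-1)$ times $c_k\int(\theta,\ds\Box^k\theta)$. Their sum is $kc_k\int(\theta,\ds\Box^k\theta)$, which is nonzero. For $p=3$ we find
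\[
(aI+bJ)^{(2)}=\frac1{64}\int d^4\xi\,\Big[-\frac a2\,\phi\Box^3\phi+\Big(\frac a4+2b\Big)(\theta,\ds\Box^2\theta)\Big]. \tag{35}
\]
Every $F(4)$ invariant $p=3$ brane action is therefore $aI+bJ$, for unique $a$ and $b$, plus an invariant whose expansion starts at cubic or higher order. We have not classified these last invariants.

Our statements are classical. As in other higher derivative theories, the propagators of Eq.(7) contain ghost poles, and the counting above shows that no other choice of action with the same fields and symmetry restores ordinary kinetic terms. The solutions of Eq.(1) form a sector on which the usual equations hold.

The ingredients taken from earlier work are the following. The logarithmic term and the bosonic form of (C) are due to [9,10]. Conformal actions arise from logarithmic divergences in AdS for conformal supergravity and for free fields, and the latter have formulations with auxiliary fields similar to Eq.(23) [17]. The boundary expansion of the $AdS_5\times S^5$ superstring was studied in [18], where the boundary is a curve. To our knowledge, the nonlinear actions (17), (30) and (32) with their Goldstino dependence, and the restrictions found in this section, have not appeared before.

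\begin{center}
{\bf REFERENCES}
\end{center}
\begin{description}
\item[1.] A. Sen, JHEP {\bf 10}, 008 (1999), hep-th/9909062.
\item[2.] T. E. Clark, M. Nitta, and T. ter Veldhuis, hep-th/0401163; hep-th/0409151.
\item[3.] T. E. Clark, M. Nitta, and T. ter Veldhuis, hep-th/0409030.
\item[4.] Lu-Xin Liu, {\it Dynamics of Weyl Scale Invariant non--BPS $p=3$ Branes}, hep-th/0611212.
\item[5.] C. Alvear, R. Amorim, and J. Barcelos-Neto, Phys. Lett. B {\bf 273}, 415 (1991); J. A. Garcia, R. Linares, and J. D. Vergara, Phys. Lett. B {\bf 503}, 154 (2001).
\item[6.] E. Bergshoeff, L. A. J. London, and P. K. Townsend, hep-th/9206026.
\item[7.] T. L. Curtright and P. van Nieuwenhuizen, Nucl. Phys. B {\bf 294}, 125 (1987).
\item[8.] P. Claus, R. Kallosh, and A. Van Proeyen, hep-th/9812066; S. M. Kuzenko and I. N. McArthur, hep-th/0109183.
\item[9.] C. R. Graham and E. Witten, Nucl. Phys. B {\bf 546}, 52 (1999), hep-th/9901021.
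\item[10.] C. R. Graham and N. Reichert, arXiv:1704.03852.
\item[11.] J. Guven, J. Phys. A {\bf 38}, 7943 (2005); Y. Zhang, J. Math. Study {\bf 54}, 200 (2021).
\item[12.] V. G. Kac, Adv. Math. {\bf 26}, 8 (1977); W. Nahm, Nucl. Phys. B {\bf 135}, 149 (1978).
\item[13.] H. Ooguri, J. Rahmfeld, H. Robins, and J. Tannenhauser, hep-th/0007104; P. Claus, J. Rahmfeld, H. Robins, J. Tannenhauser, and Y. Zunger, hep-th/0007099.
\item[14.] E. A. Ivanov and V. I. Ogievetsky, Teor. Mat. Fiz. {\bf 25}, 164 (1975).
\item[15.] T. E. Clark and S. T. Love, Phys. Rev. D {\bf 61}, 057902 (2000).
\item[16.] C. R. Graham, R. Jenne, L. J. Mason, and G. A. J. Sparling, J. London Math. Soc. {\bf 46}, 557 (1992).
\item[17.] H. Liu and A. A. Tseytlin, Nucl. Phys. B {\bf 533}, 88 (1998); R. R. Metsaev, arXiv:0707.4437; arXiv:1311.7350.
\item[18.] H. M\"unkler and J. Pollok, arXiv:1503.07553.
\end{description}
\end{document}
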